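\documentclass[twocolumn,showpacs,amsmath,amssymb]{revtex4}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\begin{document}

\title{Tolerable Noise in Entangled-Photon Quantum Cryptography with Real Polarizing Beam Splitters}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A real polarizing beam splitter (PBS) sends some photons to the wrong detector and so raises the quantum bit error rate (QBER) of a key distribution system. We ask how much tolerance to channel noise is thereby lost when the users may choose any polarization settings, keep them secret, and apply any classical post-processing with two-way discussion. For calibrated PBSs with extinction ratios $f_a$ and $f_b$, we prove that the largest tolerable channel QBER is $1/3-(f_a+f_b)/9$ to first order. The upper bound follows from an explicit attack that defeats every such protocol. It shows that any imperfection of a PBS makes some entangled states useless for key distribution. The matching protocol is secure against general attacks. With realistic PBSs it tolerates a channel QBER of 33.10\%, beyond the limit of 27.64\% recently proved for ideal analyzers with announced bases. We also show that no PBS with nonzero contrast lowers the threshold below 25.7\%.
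\end{abstract}

\pacs{03.67.Dd, 03.65.Ud, 42.50.Ex}

\maketitle

\section{Introduction}

Quantum key distribution lets two distant users, Alice and Bob, obtain a secret key from quantum signals and authenticated public messages \cite{bb84,ekert,bbm}. In systems based on parametric down-conversion, each user receives one photon of a polarization-entangled pair and analyzes it with a polarizing beam splitter (PBS) and two detectors. Errors reveal an eavesdropper (Eve), but the apparatus produces errors too. A designer therefore needs to know how much noise can be accepted, and how this amount depends on each component.

Castelletto, Degiovanni and Rastello \cite{cdr} modeled such a system, including imperfect entanglement, accidental coincidences and real PBSs. They found that the few photons leaving a PBS through the wrong port raise the quantum bit error rate (QBER) considerably. Their model predicts the QBER of given protocols, and leaves open whether a better use of the apparatus could undo the damage. Later security proofs accommodate detector flaws \cite{lydersen,nahar}, but they provide sufficient conditions for specified protocols.

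For ideal analyzers with announced bases the limits are now known. Advantage distillation \cite{maurer} gives a key below a QBER of 20\% in the BB84 protocol and below $(5-\sqrt5)/10\approx27.64\%$ in the six-state protocol \cite{chau,bae}. Three recent papers prove that no classical post-processing does better \cite{sun,mishra,shi}. The photon pairs remain entangled up to a QBER of $1/3$, a value that can be reached with joint quantum operations on several photons \cite{shi} and can never be exceeded \cite{curty}. These results do not cover protocols in which the settings stay secret, and they do not quantify the cost of an imperfect analyzer.

In this paper we determine this cost to first order. Let $f_a$ and $f_b$ be the extinction ratios of the two PBSs, with $0$ for an ideal device and $1$ for a useless one, and let $f=\max(f_a,f_b)$. Let $Q^*$ be the largest channel QBER at which a key can be obtained, over all analyzer settings and all classical post-processing. We prove that
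\begin{equation}
Q^*=\frac13-\frac{f_a+f_b}{9}+O\!\left(f^2\ln\frac1f\right).
\label{main}
\end{equation}
We also give explicit bounds for every $f$, and for all the non-maximally entangled and partially mixed states considered in Ref.~\cite{cdr}.

In Section II we describe the source and the analyzers. In Section III we construct the protocol, and in Section IV the attack. In Section V we combine them and evaluate the tolerable QBER for realistic parameters. The inequalities needed for the attack are proved in the Appendices.

\section{Noise in the polarization analysis of photon pairs}

We consider coincidences with one photon in each arm $z=a,b$. As in Ref.~\cite{cdr}, the source emits the state
\begin{align*}
\rho^\psi=\frac{1}{1+|\epsilon|^2}\big[&\proj{HV}+|\epsilon|^2\proj{VH}\\
&-\epsilon\zeta\ket{VH}\bra{HV}-(\epsilon\zeta)^*\ket{HV}\bra{VH}\big],
\end{align*}
where $|\epsilon|\le1$ describes the imbalance and $|\zeta|\le1$ the coherence. True coincidences occur at a rate $\lambda_p$, and accidental ones, which we take to be unpolarized, at a rate $\lambda_{Acc}>0$. With $p=\lambda_p/(\lambda_p+\lambda_{Acc})$, a coincidence is described by
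\begin{equation}
\rho=p\,\rho^\psi+(1-p)\,\openone/4 .
\label{state}
\end{equation}
We will use the three quantities
\[
q=\frac{1-p}{4},\qquad \Pi=\frac{p|\epsilon|^2}{1+|\epsilon|^2},\qquad C=\frac{p|\epsilon\zeta|}{1+|\epsilon|^2}.
\]
The populations of $HH$ and $VV$ equal $q$, that of $VH$ equals $q+\Pi$, and $C$ is the modulus of the only coherence. By the partial transposition test, $\rho$ is entangled exactly when $C>q$.

For $\epsilon=\zeta=1$ we obtain the Werner state
\[
\rho_v=(\openone-v\,\vec\sigma_a\cdot\vec\sigma_b)/4,\qquad v=p .
\]
Its \emph{channel QBER}, the error rate that ideal analyzers would record in any common basis, is $Q=(1-v)/2$. The rate recorded with real analyzers is larger.

Each user applies a polarization transformation of their choice before the PBS. Let $\ket\phi$ be the polarization that it aligns with the transmission axis. The two detectors are then described by the operators
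\begin{gather*}
|t_z|^2\proj\phi+|t_z^\perp|^2\proj{\phi^\perp},\\
|r_z|^2\proj\phi+|r_z^\perp|^2\proj{\phi^\perp},
\end{gather*}
where $|t_z|^2+|r_z|^2=|t_z^\perp|^2+|r_z^\perp|^2=1$ and $|t_z^\perp|<|t_z|$. We define the extinction ratio by the better port,
\[
f_z=\min\left\{\frac{|t_z^\perp|^2}{|t_z|^2},\ \frac{|r_z|^2}{|r_z^\perp|^2}\right\}<1 .
\]
A click at that port corresponds to a multiple of
\[
E_z(\phi)=\proj\phi+f_z\proj{\phi^\perp},
\]
for a polarization $\phi$ that the user can select freely. We call $\mathcal C_z$ the cone of nonnegative combinations of these operators. It contains the identity and the operators of both ports, and therefore those of inefficient detectors as well.

The PBSs are calibrated and lie inside the laboratories. All the noise in $\rho$ is attributed to Eve, who holds a purification. An outcome with operator $E$ leaves her with the unnormalized state
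\[
\omega(E)=\sqrt\rho\,E\sqrt\rho ,
\]
up to a fixed transposition that we absorb in her observables.

We allow every protocol in which each photon passes once through its analyzer. The settings may be secret and may depend on earlier outcomes and messages. Private randomness and two-way public discussion are unlimited, and no secret is shared in advance except for authentication. We define $Q^*$ as the supremum of the values of $Q$ for which some such protocol has a positive key rate on $\rho_v$.

\section{Key distillation with real PBSs}

\subsection{Weak modulation and repetition}

Each user selects $\phi$ at random among the six eigenstates of the Pauli operators, keeps the choice secret, and retains only clicks at the better port. The six operators $E_z(\phi)$ span all qubit observables.

Let $g_z$ be a positive operator such that $g_z^2$ is a combination of these six operators with strictly positive coefficients. The six operators sum to a multiple of the identity. We may therefore take $g_z^2=\proj0+f_z'\proj1$ in the $H/V$ basis, for any $f_z'\in(f_z,1]$. We set $g=g_a\otimes g_b$ and
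\[
\rho'=\frac{g\rho g}{\Tr(g\rho g)},\qquad \varrho=\rho'^{\otimes m},
\]
and denote averages in $\varrho$ by angular brackets.

Let $\alpha$ and $\beta$ be observables with zero mean on Alice's and Bob's blocks of $m$ photons, and let $\kappa=\langle\alpha\beta\rangle>0$. Consider the operators
\[
E^a_\pm=g_a^{\otimes m}(1\pm\eta\alpha)g_a^{\otimes m},\qquad
E^b_\pm=g_b^{\otimes m}(1\pm\eta\beta)g_b^{\otimes m}.
\]
For small $\eta$ they are positive combinations of the operators describing the possible records $o$ of a block. Call the coefficients $w_\pm^z(o)$.

The users divide their data into groups of $2M$ blocks. Alice assigns to a group the bit $k=0$ with probability proportional to the product of $w^a_+$ over its first $M$ blocks and $w^a_-$ over the others. She assigns $k=1$ by the same rule, with the signs exchanged and the same constant. Otherwise she discards the group. Bob obtains a bit $l$ in the same way, and both announce only which groups they have kept.

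Since $\langle(1\pm\eta\alpha)(1\pm'\eta\beta)\rangle=1\pm\pm'\eta^2\kappa$, the bits of a group kept by both are uniform and differ with probability
\[
e_M=\frac{R^M}{1+R^M},\qquad R=\left(\frac{1-\eta^2\kappa}{1+\eta^2\kappa}\right)^2 .
\]
Thus $H(k|l)=R^{M+o(M)}$.

When $k=l$, Eve must distinguish $(\omega_+\otimes\omega_-)^{\otimes M}$ from $(\omega_-\otimes\omega_+)^{\otimes M}$. Up to a common unitary,
\begin{align*}
\omega_\pm&=\frac{\sqrt\varrho\,(1\pm\eta\alpha)(1\pm\eta\beta)\sqrt\varrho}{1+\eta^2\kappa}\\
&=\varrho\pm\eta\sqrt\varrho\,G\sqrt\varrho+O(\eta^2),\qquad G=\alpha+\beta .
\end{align*}
The quantum Chernoff theorem \cite{nussbaum,audenaert} states that the least error in distinguishing $\tau_0^{\otimes M}$ from $\tau_1^{\otimes M}$ is $(\min_{0\le s\le1}\Tr\,\tau_0^s\tau_1^{1-s})^{M+o(M)}$. Here the function of $s$ is convex and symmetric about $1/2$. Eve's error is therefore $P_{\rm err}=\Omega^{2M+o(M)}$, with $\Omega=\Tr\sqrt{\omega_+}\sqrt{\omega_-}$.

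Revealing $k\oplus l$ to Eve and bounding the entropy by the min-entropy gives $H(k|\mathrm{Eve})\ge(1-e_M)P_{\rm err}$. Hence, if $\Omega^2>R$, the Devetak--Winter rate \cite{dw} $H(k|\mathrm{Eve})-H(k|l)$ is positive for large $M$. This is the Chernoff criterion for advantage distillation \cite{stasiuk}.

We now expand in $\eta$. Let $\gamma_i>0$ be the eigenvalues of $\varrho$. In its eigenbasis,
\[
(\sqrt{\omega_+}-\sqrt{\omega_-})_{ij}=\frac{2\eta\sqrt{\gamma_i\gamma_j}}{\sqrt{\gamma_i}+\sqrt{\gamma_j}}\,G_{ij}+O(\eta^2).
\]
Using $\Omega=1-\frac12\Tr(\sqrt{\omega_+}-\sqrt{\omega_-})^2$, we find $\Omega^2=1-4\eta^2W+O(\eta^3)$, with $W$ given below. On the other hand, $R=1-4\eta^2\kappa+O(\eta^4)$. A key is thus obtained whenever
\begin{equation}
W\equiv\sum_{ij}\frac{\gamma_i\gamma_j\,|G_{ij}|^2}{(\sqrt{\gamma_i}+\sqrt{\gamma_j})^2}<\kappa .
\label{crit}
\end{equation}

The same condition gives security against general attacks. The users permute their pairs at random and disclose the settings and outcomes of a small sample. The remaining pairs are processed in groups of fixed size, followed by one-way reconciliation and privacy amplification. For such protocols, the asymptotic rate against general attacks is the least Devetak--Winter rate over the independent, identical states that pass the test (Ref.~\cite{renner}, Sec.~6.5). The sample determines $\rho$ tomographically, and the rate is continuous in $\rho$, so it remains positive.

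\subsection{Choice of the modulation}

We label the polarizations so that $\ket{00}=\ket{HV}$ and $\ket{11}=\ket{VH}$. Let $A=\ket1\bra0_a$ and $B=\ket1\bra0_b$. We choose
\[
\alpha=cA^{\otimes m}+\text{h.c.},\qquad \beta=c^{-1}e^{i\chi}B^{\otimes m}+\text{h.c.},
\]
with $c>0$. Define
\[
n_a=\Tr(\rho'AA^\dagger),\quad n_b=\Tr(\rho'BB^\dagger),\quad C'=|\Tr(\rho'AB)| .
\]
The averages of $A$, $B$ and $AB^\dagger$ vanish in $\rho'$. Hence $\alpha$ and $\beta$ have zero mean, and a suitable $\chi$ gives $\kappa=2C'^m$.

Write $G=Z+Z^\dagger$, with $Z=cA^{\otimes m}+c^{-1}e^{i\chi}B^{\otimes m}$. The weight of $|G_{ij}|^2$ in Eq.~(\ref{crit}) is at most $\min(\gamma_i,\gamma_j)$, and $|G_{ij}|^2\le2|Z_{ij}|^2+2|Z_{ji}|^2$. Therefore
\[
W\le4\sum_{ij}\gamma_i|Z_{ij}|^2=4\langle ZZ^\dagger\rangle=4(c^2n_a^m+c^{-2}n_b^m).
\]
The best $c$ gives $W\le8(n_an_b)^{m/2}$. So Eq.~(\ref{crit}) holds for large $m$ as soon as $C'^2>n_an_b$, which is the entanglement criterion of Hillery and Zubairy \cite{hz} for $\rho'$.

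Up to the common normalization of $\rho'$, we have
\begin{gather*}
C'=\sqrt{f_a'f_b'}\,C,\\
n_a=f_a'[q+f_b'(q+\Pi)],\qquad n_b=f_b'[q+f_a'(q+\Pi)].
\end{gather*}
Taking $f'_z$ close to $f_z$, we conclude that a secure key can be distilled whenever
\begin{equation}
C^2>[\,q+f_a(q+\Pi)\,]\,[\,q+f_b(q+\Pi)\,].
\label{key}
\end{equation}

For poor PBSs a simpler choice is better. For the Werner state take $g=\openone$, $m=1$, $\alpha=\sigma^3_a$ and $\beta=-\sigma^3_b$, so that $\kappa=v$. The singlet has eigenvalue $\gamma_0=1-3Q/2$, and each triplet state has $\gamma_1=Q/2$. The operator $G$ connects the singlet to one triplet state with matrix element $2$, and has no other elements. With $s=\sqrt{\gamma_0/\gamma_1}$, Eq.~(\ref{crit}) becomes
\begin{equation}
(s-1)(s+1)^3>8s^2 .
\label{weak}
\end{equation}
The ratio of the two sides increases with $s>1$, and exceeds one at $Q=0.257$, where $s\approx2.187$. Thus every $Q\le25.7\%$ is tolerable, whatever the values of $f_a,f_b<1$.

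\section{Eavesdropping with real PBSs}

\subsection{A condition for the absence of a key}

Suppose that $\rho$ can be written as
\[
\rho=\int dj\,\Gamma_j,\qquad \Gamma_j=\Gamma_j^a\otimes\Gamma_j^b ,
\]
where the $\Gamma^z_j$ are Hermitian and $\Tr(E^z\Gamma_j^z)\ge0$ for all $E^z\in\mathcal C_z$. With a real PBS, $\Gamma_j^z$ may have a negative eigenvalue. Such generalized separable decompositions have been used in other contexts \cite{virmani}. They make Alice's and Bob's outcomes independent given $j$. For an entangled state, however, no measurement gives $j$ to Eve.

We show that she does not need it, provided that
\begin{equation}
\int dj\,\Tr\!\left[E\,(T_j-L)^\dagger\,\Gamma_j\,(T_j-L)\right]\ge0
\label{star}
\end{equation}
for all $E=E^a\otimes E^b$ with $E^z\in\mathcal C_z$, all square-integrable complex functions $T_j$, and all two-photon operators $L$.

The argument that follows is due to Sun, Bhatti and Elkouss \cite{sun}, who applied it to a fixed projective measurement (see also Ref.~\cite{mishra}). It builds on Refs.~\cite{ggk,pauwels,hirche}. Our contribution is the condition (\ref{star}), which treats all settings of an imperfect analyzer at once, and its verification.

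Let $\Delta=\int dj\,T_j\Gamma_j$. The left side of Eq.~(\ref{star}) is least at $L=\rho^{-1}\Delta$, where it equals
\begin{equation}
\int dj\,|T_j|^2\,\Tr(E\Gamma_j)-\Tr(E\Delta^\dagger\rho^{-1}\Delta).
\label{min}
\end{equation}
Define on Eve's system the operator $\Phi(T)=\rho^{-1/2}\Delta\rho^{-1/2}$. It is Hermitian for real $T$, and $\Phi(1)=\openone$. The last trace in Eq.~(\ref{min}) equals $\Tr[\omega(E)\Phi(T)^\dagger\Phi(T)]$. Thus Eq.~(\ref{star}) says that the map $T\mapsto\Phi(T)\,\omega(E)^{1/2}$ is a contraction, from the $L^2$ space with weight $\Tr(E\Gamma_j)$ to the Hilbert--Schmidt operators.

Tensor products of Hilbert space contractions are contractions. For $N$ pairs, with $J=(j_1,\dots,j_N)$, $\Gamma_J=\bigotimes_i\Gamma_{j_i}$ and $\Phi_N=\Phi^{\otimes N}$, every real function $T$ therefore satisfies
\begin{equation}
\Tr[\omega(E)\,\Phi_N(T)^2]\le\int dJ\,T(J)^2\,\Tr(E\Gamma_J).
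\label{tensor}
\end{equation}
This holds for products $E$ of single-photon operators from the cones, and by linearity for their nonnegative combinations.

Now take any protocol. Let $\tau$ be an accepting public transcript, and let $k,l$ be the first bits of the two keys. Each choice of a setting or message depends only on the user's own record and on earlier messages. Summing over the private records, the event $(\tau,k,l)$ is therefore described by a product $E^a_{\tau k}\otimes E^b_{\tau l}$, whose factors are nonnegative combinations of the kind just considered. The weights
\[
\Tr(E^a_{\tau k}\Gamma^a_J)\;\Tr(E^b_{\tau l}\Gamma^b_J)\,dJ
\]
are nonnegative and reproduce the true probabilities of $(\tau,k,l)$. Under these weights, $k$ and $l$ are independent given $J$ and $\tau$.

Let $T_\tau(J)$ be the conditional probability of $k=1$. Eve waits for the transcript, measures $\Phi_N(T_\tau)$, and obtains a number $\tilde k$. We apply Eq.~(\ref{tensor}) to the function $T_\tau-k$ and sum over $\tau$, $k$ and $l$. Conditional on acceptance, this gives
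\begin{align*}
\mathbb E(\tilde k-k)^2&\le\mathbb E\,\mathrm{Var}(k\,|\,J,\tau)\\
&\le\mathbb E(k-l)^2=\Pr(k\ne l),
\end{align*}
where the second inequality uses conditional independence. By rounding $\tilde k$, Eve guesses $k$ with error at most $4\Pr(k\neq l)$. For any $N$, the secrecy error (in trace distance) and the correctness error of the key thus obey
\[
\varepsilon_{\rm sec}+4\varepsilon_{\rm cor}\ge1/2 .
\]
Not even one secret bit can be produced.

\subsection{Decomposition of the coincidence state}

We begin with the Werner state. Let $\ket n$ be uniformly distributed on the Poincar\'e sphere, let $\ket{\tilde n}$ be orthogonal to it, and set
\begin{equation}
\Gamma_n^a=\frac{\proj n-d_a\proj{\tilde n}}{1-d_a},\quad
\Gamma_n^b=\frac{\proj{\tilde n}-d_b\proj n}{1-d_b}.
\label{decomp}
\end{equation}
These operators are nonnegative on the cones when $0\le d_z\le f_z$. The average of $\Gamma_n$ is $\rho_v$, with
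\begin{equation}
3v=\frac{1+d_a}{1-d_a}\cdot\frac{1+d_b}{1-d_b}.
\label{vis}
\end{equation}

It suffices to check Eq.~(\ref{star}) for $E=E_a(\phi)\otimes E_b(\phi')$. This operator has product eigenvectors $\ket{ij}$ with eigenvalues $f_a^if_b^j$, where $i,j=0,1$. The two eigenbases are arbitrary and unrelated. Put $\ket{\Xi_{ij}}=(T_n-L)\ket{ij}$ and
\begin{gather*}
P_{ij}=\|\langle n,\tilde n|\Xi_{ij}\rangle\|^2,\\
Y^a_{ij}=\|\langle\tilde n,\tilde n|\Xi_{ij}\rangle\|^2,\qquad
Y^b_{ij}=\|\langle n,n|\Xi_{ij}\rangle\|^2,
\end{gather*}
where $\|\cdot\|$ is the $L^2$ norm on the sphere. Dropping the positive term proportional to $d_ad_b$, we see that Eq.~(\ref{star}) follows from
\begin{equation}
\sum_{ij}f_a^if_b^j\left(d_aY^a_{ij}+d_bY^b_{ij}\right)\le\sum_{ij}f_a^if_b^jP_{ij}.
\label{goal}
\end{equation}

The terms on the left are controlled by two inequalities, valid for all $T$, $L$ and eigenbases. The first, proved in Appendix A, is
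\begin{equation}
P_{i0}+Y^b_{i0}\le\nu P_{i0}+\mu P_{i1}.
\label{one}
\end{equation}
It holds for $\mu=\nu=8$, and also for $\mu=3+28(\ln\nu)/\nu$ with any sufficiently large $\nu$. The second, proved in Appendix B, is
\begin{equation}
Y^b_{10}\le\tfrac43P_{11}+K(P_{00}+P_{01}+P_{10}),
\label{two}
\end{equation}
with an absolute constant $K$. By symmetry, both remain true when the labels $0$ and $1$ are exchanged on one arm, or when the arms are exchanged.

We first derive a bound for arbitrary PBSs. Assume that $f=f_b>0$ and take $d_a=0$. Equation (\ref{one}) with $\mu=\nu=8$ gives
\begin{align*}
Y^b_{i0}+fY^b_{i1}&\le(7+8f)P_{i0}+(8+7f)P_{i1}\\
&\le\frac{8+7f}{f}\,(P_{i0}+fP_{i1}).
\end{align*}
Hence Eq.~(\ref{goal}) holds for $d_b\le f/(8+7f)$. By Eq.~(\ref{vis}), no key exists when
\begin{equation}
1\le3v\le1+2\delta,\qquad\delta=\frac{f}{8+6f}.
\label{delta}
\end{equation}

We next let $f\to0$ and use the imperfection of both PBSs. Take $\nu=1/f$, so that $\mu=3+28f\ln(1/f)$, and put $d_z=f_z/\Lambda$. We use
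\begin{gather*}
Y^b_{00}\le\nu P_{00}+\mu P_{01},\\
Y^b_{01}\le8(P_{00}+P_{01}),\qquad Y^b_{11}\le8(P_{10}+P_{11}),
\end{gather*}
together with Eq.~(\ref{two}) and the corresponding bounds for arm $a$. Then $\Lambda$ times the left side of Eq.~(\ref{goal}) is at most
\begin{align*}
&[2+O(f^2)]\,P_{00}+[\mu+O(f)]\,(f_bP_{01}+f_aP_{10})\\
&\qquad+[\tfrac83+O(f)]\,f_af_bP_{11}.
\end{align*}
So Eq.~(\ref{goal}) holds with $\Lambda=\mu+O(f)$, and also for all smaller $d_z$. By Eq.~(\ref{vis}), no key exists from $v=1/3$ up to
\begin{equation}
v=\frac13+\frac29(f_a+f_b)+O\!\left(f^2\ln\frac1f\right).
\label{vsharp}
\end{equation}

Finally we treat the general state (\ref{state}). Condition (\ref{star}) is automatic for positive $\Gamma_j$, which covers all separable states. It is also preserved when two decompositions are added. Suppose that $C>q$. After a local phase shift that makes $\epsilon\zeta$ positive, subtract from $\rho$ the operator $w\rho_v$, with $3v=1+2\delta$ and $w=2(C-q)/\delta$.

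In the remainder, the modulus of the coherence and the populations of $HH$ and $VV$ all equal $q'=q-w(1-v)/4$. The other two populations are at least $q'+\Pi-wv/2$. Since $1/3\le v\le1/2$, the conditions $w\le6q$ and $w\le4\Pi$ make $q'$ and $\Pi-wv/2$ nonnegative. The remainder is then a diagonal operator plus a phase average of the product states $(\ket H+e^{i\varphi}\ket V)(\ket H-e^{i\varphi}\ket V)$, so it is separable. We conclude that no key exists when
\begin{equation}
C\le q+\frac{f}{8+6f}\,\min(3q,2\Pi).
\label{nokey}
\end{equation}

\section{Evaluation of the tolerable QBER}

For the Werner state we have $q=Q/2$, $q+\Pi=(1-Q)/2$ and $C=(1-2Q)/2$. Solving Eq.~(\ref{key}) for $Q$, and using Eq.~(\ref{delta}), we obtain for all PBSs
\begin{equation}
\frac{1-f_af_b}{3+f_a+f_b-f_af_b}\;\le\;Q^*\;\le\;\frac13-\frac{f}{24+18f}.
\label{bounds}
\end{equation}
The left side equals $1/3-(f_a+f_b)/9+O(f^2)$. Equation (\ref{vsharp}) gives an upper bound with the same first-order term, and this proves Eq.~(\ref{main}). No choice of settings or of classical post-processing can improve the coefficient $1/9$. Only the better port of each PBS enters the result.

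For two equal PBSs, the lower bound is $(1-f)/(3-f)$. It exceeds the threshold of the ideal six-state protocol with announced bases whenever $f<\sqrt5-2\approx0.24$. In terms of coincidence rates, it guarantees a key when
\[
\frac{\lambda_{Acc}}{\lambda_p}<2\,\frac{1-f}{1+f}.
\]
With announced bases and ideal PBSs, the corresponding limits are $2/3$ for BB84 and $\sqrt5-1$ for the six-state protocol.

We now insert the parameters of Ref.~\cite{cdr}. For $|t_z|^2=0.99$ and $|t_z^\perp|^2=0.025$ we have $f\approx0.0103$, and Eq.~(\ref{bounds}) gives
\[
33.10\%\le Q^*\le33.30\% .
\]
For $|t_z|^2=0.98$ and $|t_z^\perp|^2=0.05$ we have $f\approx0.0211$ and $32.86\%\le Q^*\le33.25\%$.

Equations (\ref{key}) and (\ref{nokey}) apply to any $\epsilon$ and $\zeta$. They show that the margin $C-q$ needed for a key lies between
\[
\frac{f}{8+6f}\,\min(3q,2\Pi)\quad\text{and}\quad f\,(q+\Pi).
\]
It is therefore of first order in $f$ for every entangled source of this family. For $\epsilon=0.95$, $\zeta=1$ and the first pair of PBSs, a key is available when accidental events make up at most 66.1\% of all coincidences. It is impossible when they make up 66.6\% or more.

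At the opposite extreme, let both $f_a$ and $f_b$ approach one. The recorded QBER then approaches 50\% even on a perfect channel. Nevertheless, Eq.~(\ref{weak}) and Appendix C give
\begin{equation}
0.257\le Q^*,\qquad\limsup_{f_a,f_b\to1}Q^*\le\frac{5-\sqrt5}{10}.
\label{poor}
\end{equation}
A large QBER caused by calibrated PBSs thus leaves most of the tolerance to channel noise intact. In this limit, however, secret settings can no longer beat the ideal six-state threshold.

\section{Conclusions}

We have found how real PBSs limit the noise that an entangled-photon system can tolerate, when all settings and all classical post-processing are allowed. To first order, each PBS lowers the tolerable channel QBER by one ninth of its extinction ratio.

Any nonzero extinction ratio leaves a range of entangled states from which no key can be extracted. A gap between entanglement and key was known for announced bases \cite{sun,mishra,shi}, and for laboratories that leak classical information \cite{sarkar}. Here it persists with secret settings and closed laboratories.

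The result has a limited scope in several respects. Our upper and lower bounds agree only to first order, and the exact value of $Q^*$ at finite $f$ remains open. The model has one photon per arm in each coincidence and a single pass through each PBS. The protocol that attains Eq.~(\ref{main}) needs circular as well as linear polarizations. It also uses long blocks, so its rate is positive but very small. Extending the analysis to multiphoton signals, and finding practical rates near the threshold, are natural next steps.

\appendix

\section{Inequality for one analyzer}

We prove Eq.~(\ref{one}). In Bob's eigenbasis write $\ket n=n_0\ket0+n_1\ket1$, with $n_0=\sqrt x$, $n_1=\sqrt y\,e^{i\varphi}$ and $y=1-x$. Then $x$ and $\varphi$ are uniform, and we may take $\bra{\tilde n}=-n_1\bra0+n_0\bra1$. Projecting Alice's photon on $\ket n$ gives
\begin{align*}
{}_a\langle n|\Xi_{i0}\rangle&=s\ket0+u\ket1,\\
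{}_a\langle n|\Xi_{i1}\rangle&=w\ket0+(s+h)\ket1 .
\end{align*}
The function $T$ appears only in $s$. The functions $u$, $w$ and $h$ come from $L$ and are linear forms in $\bar n$, for example $u=u_0\bar n_0+u_1\bar n_1$. With $\theta=n_0u$ and $\theta'=n_0h-n_1w$, we have
\begin{gather*}
P_{i0}=\|n_1s-\theta\|^2,\qquad P_{i1}=\|n_0s+\theta'\|^2,\\
P_{i0}+Y^b_{i0}=\|s\|^2+\|u\|^2 .
\end{gather*}

Let $D=\nu y+\mu x-1>0$. At each point of the sphere, minimizing over $s$ gives
\begin{align*}
&\nu|n_1s-\theta|^2+\mu|n_0s+\theta'|^2-|s|^2\\
&\qquad\ge\frac{\mu\nu|n_0\theta+n_1\theta'|^2-\nu|\theta|^2-\mu|\theta'|^2}{D}.
\end{align*}
We must show that the average of the right side is at least $\|u\|^2=(|u_0|^2+|u_1|^2)/2$. Put $F=xh_0-yw_1$. The averages over $\varphi$ are
\begin{align*}
|\theta|^2&\to x^2|u_0|^2+xy|u_1|^2,\\
|\theta'|^2&\to|F|^2+xy(|h_1|^2+|w_0|^2),\\
|n_0\theta+n_1\theta'|^2&\to x|xu_0+yh_1|^2+x^2y|u_1|^2\\
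&\qquad+y|F|^2+xy^2|w_0|^2 .
\end{align*}
It therefore suffices to verify three conditions, with all integrals over $0\le x\le1$. The first is
\begin{equation}
\int\frac{\nu xy(\mu x-1)}{D}\ge\frac12 .
\label{c1}
\end{equation}
The second is
\begin{equation}
\int\frac{\nu y-1}{D}\,\mathcal W\ge0\quad\text{for }\mathcal W=|F|^2\text{ and }\mathcal W=xy .
\label{c2}
\end{equation}
The third is
\begin{equation}
\int\frac{x}{D}\left[\mu\nu|xu_0+yh_1|^2-\nu x|u_0|^2-\mu y|h_1|^2\right]\ge\frac{|u_0|^2}{2}.
\label{c3}
\end{equation}

For $\mu=\nu=8$ we have $D=7$. The integral in Eq.~(\ref{c1}) is $4/7$. Seven times the integrals in Eq.~(\ref{c2}) are, respectively,
\[
\tfrac13|h_0|^2+\tfrac53|w_1|^2-\mathrm{Re}(h_0\bar w_1)\quad\text{and}\quad\tfrac12 .
\]
Seven times the difference of the two sides of Eq.~(\ref{c3}) is
\[
\tfrac{59}{6}|u_0|^2+4|h_1|^2+\tfrac{32}{3}\,\mathrm{Re}(u_0\bar h_1).
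\]
Both quadratic forms are positive, since $1/4<5/9$ and $256/9<118/3$.

Now let $\nu\to\infty$ with $\mu=3+28(\ln\nu)/\nu\le4$, and put
\[
I=\int\frac1D=\frac{1}{\nu-\mu}\ln\frac{\nu-1}{\mu-1}=[1+o(1)]\frac{\ln\nu}{\nu}.
\]
Since $\nu y/D=1-(\mu x-1)/D$, the integral in Eq.~(\ref{c1}) is at least $\mu/3-1/2-9I$. This exceeds $1/2$ for large $\nu$.

In Eq.~(\ref{c2}) we use $(\nu y-1)/D\ge1-4/D$. Both choices of $\mathcal W$ satisfy $\max\mathcal W\le4\int\mathcal W$, so the condition holds once $16I\le1$.

In Eq.~(\ref{c3}), the coefficient of $|h_1|^2$ tends to $1/2$, and that of $\mathrm{Re}(u_0\bar h_1)$ tends to $2$. The coefficient of $|u_0|^2$ is $\int\nu x^2(\mu x-1)/D$. It diverges to $+\infty$, because $\nu/D\to1/y$ and $x^2(\mu x-1)\to2$ at $y=0$. Hence this condition also holds for large $\nu$.

\section{Inequality for two analyzers}

We prove Eq.~(\ref{two}). Put $P'=P_{00}+P_{01}+P_{10}$. In the two eigenbases define $a_i=\langle n|i\rangle_a$ and $b_j=\langle\tilde n|j\rangle_b$. Then
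\begin{gather*}
\xi_{ij}\equiv\langle n,\tilde n|\Xi_{ij}\rangle=Ta_ib_j-\ell_{ij},\\
\ell_{ij}=\sum_{kl}a_kb_l\,L_{kl,ij}.
\end{gather*}
Subtracting the same constant from $T$ and $L$ changes nothing, so we may assume $L_{00,00}=0$. Eliminating $T$ gives
\begin{align*}
b_1\xi_{00}-b_0\xi_{01}=\sum_ka_k\big[&b_0^2L_{k0,01}-b_1^2L_{k1,00}\\
&+b_0b_1(L_{k1,01}-L_{k0,00})\big],\\
a_1\xi_{00}-a_0\xi_{10}=\sum_lb_l\big[&a_0^2L_{0l,10}-a_1^2L_{1l,00}\\
&+a_0a_1(L_{1l,10}-L_{0l,00})\big].
\end{align*}
The left sides have norm at most $\sqrt{P'}$. The right sides are polynomials in $(\bar n,n)$ of bidegree $(1,2)$ and $(2,1)$. On these finite-dimensional spaces the $L^2$ norm is equivalent to the norm of the coefficient tensor. The constants do not depend on the eigenbases, because a change of basis acts unitarily on that tensor.

All the displayed coefficients are therefore $O(\sqrt{P'})$. Together with $L_{00,00}=0$, they determine $L\ket{00}$, $L\ket{01}$ and $L\ket{10}$, so these vectors are $O(\sqrt{P'})$ too. From $Ta_0b_j=\xi_{0j}+\ell_{0j}$ we then obtain $\|Ta_0\|=O(\sqrt{P'})$.

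Let $S=Ta_1b_1$. Since $|\langle n|0\rangle_b|=|b_1|$, we have
\[
\sqrt{Y^b_{10}}\le\|S\|+O(\sqrt{P'}).
\]
Split $S=S_1+S_2$, where $S_1$ is the part supported on the cap $|a_0|^2<1/20$, which has measure $1/20$. Outside the cap,
\[
\|S_2\|\le\sqrt{20}\,\|Ta_0\|=O(\sqrt{P'}).
\]
The function $\ell_{11}$ lies in the span of the four spherical harmonics of degree at most one, so $\max|\ell_{11}|^2\le4\|\ell_{11}\|^2$. Its inner product with $S_1$ is therefore at most $\|S_1\|\,\|\ell_{11}\|/\sqrt5$ in modulus. This implies $\|S_1-\ell_{11}\|^2\ge\frac45\|S_1\|^2$. Since $P_{11}=\|S-\ell_{11}\|^2$, we obtain
\[
\sqrt{Y^b_{10}}\le\sqrt{\tfrac54P_{11}}+O(\sqrt{P'}).
\]
Squaring and using $5/4<4/3$ gives Eq.~(\ref{two}).

\section{PBSs of weak contrast}

We prove the upper bound in Eq.~(\ref{poor}). Fix $1/3<v<1/\sqrt5$, and use Eq.~(\ref{decomp}) with $d_a=d_b$. Then
\[
\Gamma_n=\tfrac14(1+r\,\vec n\cdot\vec\sigma_a)(1-r\,\vec n\cdot\vec\sigma_b),\qquad r^2=3v .
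\]
The expression (\ref{min}) is unchanged when a constant is added to $T$, so we may assume that $T$ has zero mean.

For $E=\openone$ this expression is rotation invariant, and hence diagonal in spherical harmonics. Harmonics of degree three or more give $\Delta=0$. For degree one, take $T=\vec n_3$. Then $\|T\|^2=1/3$ and $\Delta=r(\sigma_a^3-\sigma_b^3)/12$, so
\[
\frac{\Tr(\Delta^\dagger\rho_v^{-1}\Delta)}{\|T\|^2}=\frac{2v(1+v)}{(1+3v)(1-v)}.
\]
For degree two, take $T=\vec n_1\vec n_2$. Then $\|T\|^2=1/15$ and $\Delta=-r^2(\sigma_a^1\sigma_b^2+\sigma_a^2\sigma_b^1)/60$, and the same ratio is $6v^2/[5(1-v)]$.

Both ratios are less than one when $5v^2<1$. At $E=\openone$, the expression (\ref{min}) is therefore at least a positive constant times $\|T\|^2$. It is linear in $E$, and $E_a(\phi)\otimes E_b(\phi')$ differs from $\openone$ by at most $1-f_af_b$ in norm. Consequently both Eq.~(\ref{star}) and the condition $d_z\le f_z$ hold when $f_a$ and $f_b$ are close enough to one. Larger values of $Q$ are covered by adding a multiple of the identity to $\rho_v$. Since $v=1/\sqrt5$ corresponds to $Q=(5-\sqrt5)/10$, the bound follows.

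\end{document}
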